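\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,geometry}
\usepackage[british]{babel}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cost}{cost}

\title[Counting oriented trees of large maximum degree]{Counting oriented trees of large maximum degree in dense digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a digraph on $n$ vertices with minimum semidegree at least $(\frac12+\eps)n$ and entropy $h(G)$. Joos and Schrodt proved that $G$ contains at least $|\Aut(T)|^{-1}e^{h(G)-n-o(n)}$ copies of every oriented $n$-vertex tree $T$ with maximum degree at most $e^{o(\sqrt{\log n})}$, and they asked whether $o(n/\log n)$ suffices. We show that the threshold is $\sqrt n$: their bound holds for maximum degree $o(\sqrt n)$, and for every $\gamma>0$ it fails for maximum degree $\gamma\sqrt n$. We also disprove their conjecture that the bound is always tight, and we determine the number of copies of every bounded degree tree up to a factor of $e^{o(n)}$. All results hold for undirected graphs as well.
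\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem, minimum degree $\frac n2$ forces a Hamilton cycle in a graph on $n\geq3$ vertices. Cuckler and Kahn~\cite{CK1} showed that it forces $(\frac12-o(1))^nn!$ of them, which is as many as one expects in a random graph of density $\frac12$. For spanning trees, the counterpart of Dirac's theorem is due to Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}: minimum degree $(\frac12+\eps)n$ forces every $n$-vertex tree $T$ with $\Delta(T)\leq cn/\log n$, where $c=c(\eps)>0$. Joos and Schrodt~\cite{JS} obtained the counterpart of the counting result for trees with $\Delta(T)\leq e^{o(\sqrt{\log n})}$, and they posed the problem of extending it to $\Delta(T)=o(n/\log n)$. We determine how far it extends.

\begin{theorem}\label{thm:simple}
Fix $p>\frac12$. Suppose $G$ is a graph on $n$ vertices with $\delta(G)\geq pn$ and $T$ is a tree on $n$ vertices with $\Delta(T)=o(\sqrt n)$. Then $G$ contains at least $|\Aut(T)|^{-1}(p-o(1))^nn!$ copies of $T$.
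\end{theorem}

It is convenient to count embeddings, that is, injective homomorphisms. We write $\emb(T,G)$ for the number of embeddings of $T$ into $G$, so the number of copies is $\emb(T,G)/|\Aut(T)|$. The degree condition in Theorem~\ref{thm:simple} is best possible.

\begin{theorem}\label{thm:sharp}
Fix $0<\gamma\leq\frac12$ and $\frac12<p<\frac23$. For all large $n$ divisible by $3$, there are an $n$-vertex graph $G$ with $\delta(G)\geq pn$ and an $n$-vertex tree $T$ with $\Delta(T)\leq\gamma\sqrt n$ such that $\emb(T,G)\leq e^{-\gamma^4n/400}p^nn!$.
\end{theorem}

For $p$ close to $\frac12$, this is exponentially smaller than $2^{-n}n!$. So the extension to $o(n/\log n)$ is false even in its weakest form.

\medskip

As in~\cite{JS}, the natural setting is that of digraphs, and the count is expressed through entropy. An \emph{$(n,\eps)$-digraph} is a digraph $G$ on $n$ vertices whose minimum semidegree $\delta^0(G)$, the smallest in- or out-degree, is at least $(\frac12+\eps)n$. A \emph{perfect fractional matching} of $G$ is a function $x\colon E(G)\to\mathbb R_{\geq0}$ such that at every vertex both the outgoing and the incoming weights sum to $1$. The \emph{entropy} $h(G)$ is the maximum of $\sum_ex_e\log(1/x_e)$ over all such $x$. All our logarithms are natural. Cuckler and Kahn~\cite[Theorem~3.1]{CK1} proved that
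\begin{equation}\label{eq:CK}
h(G)\geq n\log\delta^0(G)\qquad\text{whenever }\delta^0(G)\geq n/2 .
\end{equation}
We identify a graph with the digraph that contains each of its edges in both directions. Then the orientation of $T$ does not affect $\emb(T,G)$, and $h(G)$ is twice the entropy of the graph in the sense of~\cite{CK1}.

Kathapurkar and Montgomery~\cite{KM} proved that a large $(n,\eps)$-digraph contains every oriented $n$-vertex tree with $\Delta(T)\leq cn/\log n$. For bounded degree trees in graphs, the bound $\emb(T,G)\geq e^{-O(n)}n!$ follows from the spread distributions constructed in~\cite{PSSS,BLM}. To our knowledge, the following is the strongest previous lower bound with the correct base of the exponential.

\begin{theorem}[Joos and Schrodt~\cite{JS}]\label{thm:JS}
Fix $\eps>0$. If $G$ is an $(n,\eps)$-digraph and $T$ is an oriented $n$-vertex tree with $\Delta(T)\leq e^{o(\sqrt{\log n})}$, then $\emb(T,G)\geq e^{h(G)-n-o(n)}$.
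\end{theorem}

Our main result covers the whole range of the theorem of Kathapurkar and Montgomery. Its error term is governed by second neighbourhoods. Let $\Delta_2(T)$ be the largest number of vertices at distance $1$ or $2$ from a vertex in the underlying tree of $T$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are $c,C>0$ such that the following holds for all large $n$. Suppose $G$ is an $(n,\eps)$-digraph and $T$ is an oriented tree on $n$ vertices with $\Delta(T)\leq cn/\log n$. Then
\[
\emb(T,G)\geq\exp\left(h(G)-n-C\Big(\frac{\Delta_2(T)}{n}\Big)^{1/200}n\right).
\]
\end{theorem}

Since $\Delta_2(T)\leq\Delta(T)^2$, the conclusion of Theorem~\ref{thm:JS} holds whenever $\Delta(T)=o(\sqrt n)$, with a power saving in the error term if $\Delta(T)\leq n^{1/2-\Omega(1)}$. Together with~\eqref{eq:CK}, this gives Theorem~\ref{thm:simple}. By Theorem~\ref{thm:sharp} and~\eqref{eq:CK}, the conclusion fails for $\Delta(T)\leq\gamma\sqrt n$. It does hold for many trees of larger degree, such as all caterpillars with $\Delta(T)\leq cn/\log n$. Moreover, as $\Delta_2(T)\leq n$, every tree with $\Delta(T)\leq cn/\log n$ has at least $e^{-O(n)}n!$ embeddings.

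\medskip

We turn to upper bounds. For Hamilton cycles the entropy bound is tight~\cite{CK2}, and Joos and Schrodt~\cite[Section~7]{JS} conjectured that Theorem~\ref{thm:JS} always holds with equality. Recently, Beke, Bo\v skovi\'c, Kam\v cev and Wang~\cite{BBKW} proved that $\emb(T,G)\leq(d/e)^ne^{o_d(1)n}$ for every spanning tree $T$ and every graph $G$ of maximum degree $d$. This confirms the conjecture for regular graphs.

In general, the answer depends on $T$. Call a random homomorphism $\xi\colon T\to G$ \emph{balanced} if $\sum_{t\in V(T)}\pr[\xi(t)=v]=1$ for all $v\in V(G)$. Let $h(T,G)$ be the maximum entropy of a balanced random homomorphism. This is the maximum of a concave function under linear constraints, and we will see that $h(T,G)\geq h(G)$.

\begin{theorem}\label{thm:exact}
Fix $\eps>0$. If $G$ is an $(n,\eps)$-digraph and $T$ is an oriented tree on $n$ vertices, then $\emb(T,G)\leq e^{h(T,G)-n+o(n)}$. If moreover $\Delta(T)=O(1)$, then
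\[
\emb(T,G)=e^{h(T,G)-n+o(n)}.
\]
\end{theorem}

This allows us to decide for which bounded degree trees the conjecture is true. It fails, for instance, for complete binary trees and for antidirected paths. A \emph{source} is a vertex of in-degree $0$ and a \emph{sink} is a vertex of out-degree $0$.

\begin{theorem}\label{thm:conj}
Fix $\eps,\alpha,\Delta>0$ and let $T$ be an oriented tree on $n$ vertices.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $T$ has $o(n)$ sources and $o(n)$ sinks, then $\emb(T,G)\leq e^{h(G)-n+o(n)}$ for every $(n,\eps)$-digraph $G$.
\item Suppose $n$ is large and divisible by $400$, $\Delta(T)\leq\Delta$, and $T$ has at least $\alpha n$ sources or at least $\alpha n$ sinks. Then there is an $n$-vertex digraph $G$ with $\delta^0(G)\geq\frac23n$ and $\emb(T,G)\geq e^{h(G)-n+\alpha^2n/2000}$.
\end{enumerate}
The same holds for undirected trees and graphs, with leaves in place of sources and sinks.
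\end{theorem}

Section~\ref{sec:sketch} describes the method and Section~\ref{sec:prelim} collects notation and basic tools. In Section~\ref{sec:kernels} we construct transition matrices with prescribed marginals. In Section~\ref{sec:rounding} we show how to turn random homomorphisms into embeddings, and in Section~\ref{sec:counting} we deduce the theorems above.

\section{Proof Sketch}\label{sec:sketch}

We start from the idea of~\cite{CK1,JS} to use a perfect fractional matching as the transition matrix of a random walk indexed by $T$. This walk is a balanced random homomorphism with entropy about $h(G)$. We wish to make it injective at a price of $n$ in entropy.

The obstacle is that the walk may cover $G$ evenly only on average. If a vertex $s$ of $T$ has linearly many grandchildren, then the image of $s$ biases a linear number of images. This causes the loss in Theorem~\ref{thm:sharp}. To remove such biases, we cut $T$ at a few vertices, called anchors. In the two levels below an anchor we use other transition matrices, which depend on the image of the anchor and make the image of each grandchild exactly uniform (Lemma~\ref{lem:two}). Each anchor then costs only $O(\Delta_2(T))$ in entropy. This step plays a role similar to that of the guide sets and guide graphs in~\cite{KM}, which also have to serve both edge directions at once.

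To obtain injectivity, we embed $T$ vertex by vertex. We divide the transition probability to an unused vertex $v$ by the product of the probabilities with which $v$ has escaped the previous steps. The resulting weights are martingales, a device used, for example, for online edge colouring by Blikstad, Svensson, Vintan and Wajc~\cite{BSVW}. The process therefore imitates the walk on any given polynomial family of test functions, whatever the shape of $T$. It loses at most $\int_0^1\log(1/r)\,dr=1$ in entropy per vertex of $G$. Unlike in~\cite{CK1,JS}, the fractional matching is never recomputed. We insert the last few vertices by the switching argument of~\cite{KM}. As we count the switchings, this stage also contributes its share of embeddings.

The same process gives the lower bound in Theorem~\ref{thm:exact}, once an optimal balanced homomorphism has been smoothed. For the upper bound we expose a uniformly random embedding piece by piece in a random order, following the entropy method of Radhakrishnan~\cite{Rad} as developed in~\cite{CK2,Lur}.

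\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $x\ll y$ if $x$ is sufficiently small in terms of $y$. In longer hierarchies, each constant is small in terms of all constants to its right. For a real function $g$ on a finite set, let $\osc(g):=\max g-\min g$. For a probability vector $q$ we write $q(g):=\sum_vq(v)g(v)$ and $q(A):=\sum_{v\in A}q(v)$.

Digraphs have no loops, and $V$ always denotes the vertex set of $G$. The out- and in-neighbourhood of $v$ are $N^+(v)$ and $N^-(v)$, and both are called \emph{neighbourhoods}. In an $(n,\eps)$-digraph, any two neighbourhoods share at least $2\eps n$ vertices. Degrees and distances in an oriented tree refer to the underlying tree.

\subsection{Entropy}
For a probability vector $q$ on a finite set $\Omega$, let $H(q)$ be its entropy and let
\[
D(q):=\log|\Omega|-H(q)=\sum_vq(v)\log(|\Omega|q(v))\geq0 .
\]
We use the same notation for random variables, and we set $D(X\mid Y):=\log|\Omega|-H(X\mid Y)$. Both $D(X)$ and $D(X\mid Y)$ are convex in the joint distribution, and $D(X\mid Y)\leq D(X\mid Y,Z)$. Gibbs' inequality states that $H(q)\leq\sum_vq(v)\log(1/q'(v))$ for every probability vector $q'$. The binary entropy function $H_2$ satisfies $H_2(x)\leq\min\{1,2\sqrt{1-x}\}$ and $H_2(\frac12+x)\geq\log2-4x^2$.

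\begin{lemma}\label{lem:cond}
Let $A\subseteq\Omega$ with $q(A)>0$, and let $q_A$ be $q$ conditioned on $A$. Then
\[
q(A)\log\frac{|\Omega|}{|A|}\leq q(A)D(q_A)\leq D(q)+H_2(q(A)).
\]
\end{lemma}
\begin{proof}
We have $H(q_A)\leq\log|A|$, and the chain rule gives $H(q)\leq H_2(q(A))+q(A)H(q_A)+(1-q(A))\log|\Omega|$.
\end{proof}

\subsection{Azuma's inequality}
We use the following standard form of Azuma's inequality~\cite{Az}.

\begin{lemma}\label{lem:azuma}
Suppose $Y_1,\dots,Y_m$ are adapted to a filtration, $|Y_i|\leq c_i$, and each $Y_i$ has nonnegative expectation conditional on the past. Then $\pr[\sum_iY_i\leq-x]\leq\exp(-x^2/(2\sum_ic_i^2))$ for all $x>0$.
\end{lemma}

\subsection{Trees and tree decomposition}
Let $T$ be an oriented tree on $n$ vertices with root $t_0$. We denote the parent of $t\neq t_0$ by $\hat t$. The \emph{sign} of $t$ is $+$ if $\hat tt\in E(T)$ and $-$ otherwise. If $t$ has sign $*$, we write $N_t(u):=N^*(u)$. Thus $\phi$ is a homomorphism if and only if $\phi(t)\in N_t(\phi(\hat t))$ for all $t\neq t_0$.

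A \emph{branch decomposition} of $T$ is a partition of $V(T)\setminus\{t_0\}$ into sets that induce subtrees, the \emph{branches}. The \emph{top} of a branch is its vertex closest to the root, and its \emph{anchor} is the parent of its top. For $t\neq t_0$, let $d(t)\geq1$ be the distance from $t$ to the anchor of its branch.

\begin{lemma}\label{lem:cut}
\begin{enumerate}[label=\normalfont(\roman*)]
\item For every $K\geq1$, there is a set $S\ni t_0$ with $|S|\leq1+n/K$ such that each component of $T-S$ has at most $K$ vertices.
\item If $n$ is large and $n^{-1/10}\leq\theta\leq1$, then $T$ has a branch decomposition with at most $3/\theta$ anchors in which each branch has at most $\theta n$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
While more than $K$ vertices remain, choose a deepest vertex whose remaining subtree has more than $K$ vertices, add it to $S$ and delete this subtree. Finally add $t_0$ to $S$. This proves (i).

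For (ii), apply (i) with $K=\theta n/2$ and delete all edges between vertices of $S$ and their children. The components other than $\{t_0\}$ are the branches. Their anchors lie in $S$, and each branch contains at most one component of $T-S$. So it has at most $K+|S|\leq\theta n$ vertices.
\end{proof}

\subsection{Kernels and random trees}
Let $G$ be an $(n,\eps)$-digraph and $*\in\{+,-\}$. A \emph{kernel} of sign $*$ is a stochastic matrix $\pi$ indexed by $V$ with $\pi(u,v)=0$ for $v\notin N^*(u)$. It is \emph{$b$-normal} if $\frac1{bn}\leq\pi(u,v)\leq\frac bn$ for all $u$ and all $v\in N^*(u)$. A \emph{kernel for $t$} is a kernel with the sign of $t$.

\begin{lemma}\label{lem:mix}
Let $\pi,\pi'$ be $b$-normal kernels, $u,v\in V$ and $g\colon V\to\mathbb R$. Then
\[
D(\pi(u,\cdot))\leq\log b,\qquad(\pi\pi')(u,v)\geq\frac{2\eps}{b^2n},\qquad\osc(\pi g)\leq\Big(1-\frac{2\eps}b\Big)\osc(g).
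\]
\end{lemma}
\begin{proof}
The first bound is immediate. The other two hold because any two neighbourhoods share $2\eps n$ vertices. In particular, any two rows of $\pi$ have common mass at least $2\eps/b$.
\end{proof}

Given a distribution on $V$ and a kernel $\pi_t$ for each $t\neq t_0$, we obtain a random homomorphism $\xi$ as follows. Draw $\xi(t_0)$ from the given distribution. Then, moving away from the root, draw $\xi(t)$ from $\pi_t(\xi(\hat t),\cdot)$. We call $\xi$ a \emph{random tree}.

Conversely, every random homomorphism $\xi$ has kernels $\pi_t(u,v):=\pr[\xi(t)=v\mid\xi(\hat t)=u]$, where we use the uniform distribution on $N_t(u)$ if $\pr[\xi(\hat t)=u]=0$. The random tree with these kernels and the same root distribution has the same distribution as $\xi$ on each edge of $T$. We call it the \emph{Markov version} of $\xi$. Define
\[
\cost(\xi):=\sum_{t\neq t_0}D(\xi(t)\mid\xi(\hat t)).
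\]
The cost is convex in the distribution of $\xi$ and does not change on passing to the Markov version. By the chain rule, $\cost(\xi)\leq n\log n-H(\xi)$.

\section{Normal kernels with prescribed marginals}\label{sec:kernels}

We first show that fractional matchings of maximum entropy are normal. The product form below is the classical matrix scaling of Sinkhorn and Knopp~\cite{SK}.

\begin{lemma}\label{lem:scale}
Let $G$ be a digraph and let $\omega$ be a positive probability vector on $V$ such that $\omega(N)\geq\frac12+\eps$ for every neighbourhood $N$. Then there are probability vectors on $E(G)$ both of whose marginals equal $\omega$. The one with maximum entropy has the form $x_{uv}=\alpha_u\beta_v\omega_u\omega_v$, where $1\leq\alpha_u\leq\frac1{2\eps}$ and $2\eps\leq\beta_v\leq2$.
\end{lemma}
\begin{proof}
Place a tiny positive weight on each edge. The remaining demands $\omega^+$ at the tails and $\omega^-$ at the heads are positive and have the same total $M$. Both give more than $M/2$ to each neighbourhood. Let $\emptyset\neq X\subseteq V$. If $\omega^+(X)\leq M/2$, then $\omega^-(N^+(X))>M/2$. Otherwise $X$ meets every in-neighbourhood, and so $N^+(X)=V$. By the weighted version of Hall's theorem, the demands can be met.

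Hence there is a feasible vector that is positive on all edges. As $-x\log x$ has infinite slope at $0$, the maximiser is positive as well. Lagrange multipliers show that it has the stated form with $\alpha,\beta>0$, and we may normalise so that $\sum_v\beta_v\omega_v=1$. The marginal conditions read
\[
\frac1{\alpha_u}=\sum_{v\in N^+(u)}\beta_v\omega_v,\qquad\frac1{\beta_v}=\sum_{u\in N^-(v)}\alpha_u\omega_u .
\]
The first gives $\alpha_u\geq1$, and then the second gives $\beta_v\leq(\frac12+\eps)^{-1}$. Therefore $1/\alpha_u\geq1-(\frac12-\eps)/(\frac12+\eps)\geq2\eps$, which in turn gives $\beta_v\geq2\eps$.
\end{proof}

Let $G$ be an $(n,\eps)$-digraph and let $\omega$ be uniform. Then $P^+:=nx$ is a perfect fractional matching with entropy $h(G)$. Thus $P^+$ and its transpose $P^-$ are doubly stochastic $\eps^{-1}$-normal kernels of signs $+$ and $-$, and
\begin{equation}\label{eq:P}
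\frac1n\sum_uD(P^\pm(u,\cdot))=\log n-\frac{h(G)}n .
\end{equation}
The \emph{standard random tree} has a uniform root and the kernels $P^\pm$. All its vertices have uniform images, so it is balanced. Its entropy is $\log n+\frac{n-1}nh(G)$. Since $h(G)\leq n\log n$, we obtain from this and~\eqref{eq:CK} that
\begin{equation}\label{eq:hh}
h(T,G)\geq h(G)\geq n\log(n/2).
\end{equation}

The next lemma shows that a walk can forget its starting point completely in two steps. It is essential that one first step works for both directions of the second step, because a vertex of $T$ may have children of both signs.

\begin{lemma}\label{lem:two}
Let $G$ be an $(n,\eps)$-digraph and let $U$ be a neighbourhood. Then there are a probability vector $\nu$ supported on $U$, with $\frac\eps n\leq\nu(y)\leq\frac1{2\eps n}$ for $y\in U$, and $\eps^{-2}$-normal kernels $Q^+,Q^-$ of signs $+,-$ such that both $\nu Q^+$ and $\nu Q^-$ are uniform on $V$.
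\end{lemma}
\begin{proof}
For $*\in\{+,-\}$, define stochastic matrices $R^*$ and $W^*$ as follows. The row $R^*(y,\cdot)$ is uniform on $N^*(y)$, and the row $W^*(v,\cdot)$ is uniform on $\{y\in U:v\in N^*(y)\}$. The nonzero entries of $R^*$ lie in $[\frac1n,\frac{2-2\eps}n]$ and those of $W^*$ lie in $[\frac1n,\frac1{2\eps n}]$.

Let $\mathbf u$ be the uniform distribution on $V$. The continuous map
\[
(\lambda^+,\lambda^-)\mapsto(2\mathbf u-\lambda^-W^-R^+,\ 2\mathbf u-\lambda^+W^+R^-)
\]
sends pairs of probability vectors to pairs of probability vectors with entries in $[\frac{2\eps}n,\frac2n]$. By Brouwer's theorem it has a fixed point $(\lambda^+,\lambda^-)$. Put $\nu^*:=\lambda^*W^*$ and $\nu:=\frac12(\nu^++\nu^-)$. For $y\in U$ we have $\frac\eps n=\frac n2\cdot\frac{2\eps}n\cdot\frac1n\leq\nu^*(y)\leq\frac1{2\eps n}$. Define
\[
J(y,v):=\tfrac12\lambda^+(v)W^+(v,y)+\tfrac12\nu^-(y)R^+(y,v).
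\]
The first marginal of $J$ is $\nu$, and the second is $\frac12(\lambda^++\lambda^-W^-R^+)=\mathbf u$. If $y\in U$ and $v\in N^+(y)$, then $\frac\eps{n^2}\leq J(y,v)\leq\frac1{\eps n^2}$, and otherwise $J(y,v)=0$. So we may take $Q^+(y,\cdot):=J(y,\cdot)/\nu(y)$ for $y\in U$ and $Q^+(y,\cdot):=R^+(y,\cdot)$ for $y\notin U$. The kernel $Q^-$ is obtained by exchanging the signs.
\end{proof}

The last lemma of this section is needed only for Theorem~\ref{thm:exact}. It replaces an optimal balanced homomorphism by a normal one that is almost optimal.

\begin{lemma}\label{lem:smooth}
Suppose $\frac1n\ll\frac1b\ll\zeta,\eps,\frac1\Delta$. Let $G$ be an $(n,\eps)$-digraph and let $T$ be a rooted oriented $n$-vertex tree with $\Delta(T)\leq\Delta$. Then there is a balanced random tree with $b$-normal kernels and cost at most $n\log n-h(T,G)+\zeta n$.
\end{lemma}
\begin{proof}
We first enforce normality and then restore the balance. Choose $\kappa$ and an integer $\ell$ with $\frac1b\ll\frac1\ell\ll\kappa\ll\zeta,\eps,\frac1\Delta$. Let $\xi$ be the Markov version of a balanced random homomorphism with entropy $h(T,G)$, and let $\pi_t$ be its kernels. By~\eqref{eq:hh}, $\cost(\xi)\leq n\log n-h(T,G)\leq n$.

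We construct a random homomorphism $\xi'$, starting with $\xi'(t_0):=\xi(t_0)$ and moving away from the root. We say that $t\neq t_0$ \emph{copies} if
\begin{enumerate}[label=(\alph*)]
\item an independent coin with failure probability $1/b$ succeeds,
\item $\pi_t(\xi(\hat t),\xi(t))\leq\frac b{2n}$, and
\item $\xi(t)\in N_t(\xi'(\hat t))$.
\end{enumerate}
If $t$ copies, we set $\xi'(t):=\xi(t)$. Otherwise we choose $\xi'(t)$ uniformly from $N_t(\xi'(\hat t))$, using fresh randomness. The root copies by convention.

Let $x_t$ be the probability that (a) or (b) fails, and let $y_t$ be the probability that $t$ does not copy. A row of $\pi_t$ has at most $2n/b$ entries above $\frac b{2n}$, so Lemma~\ref{lem:cond} gives
\[
\sum_tx_t\leq\frac nb+\frac{\cost(\xi)+n}{\log(b/2)}\leq\frac{3n}{\log(b/2)} .
\]
If $\hat t$ copies, then (c) holds. If it does not, then $\xi'(\hat t)$ is uniform in a neighbourhood, even conditionally on $\xi$, so (c) holds with probability at least $2\eps$. Hence $y_t\leq x_t+(1-2\eps)y_{\hat t}$. We iterate this and treat ancestors at distance less than $\ell$ separately. This yields
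\[
\sum_ty_t\leq\Delta^\ell\sum_tx_t+\frac{(1-2\eps)^\ell}{2\eps}n\leq\kappa^2n .
\]

Now condition on $\xi(\hat t)=u$ and $\xi'(\hat t)=u'$. Then $\xi(t)$ has distribution $\pi:=\pi_t(u,\cdot)$. Let $A:=\{v\in N_t(u'):\pi(v)\leq\frac b{2n}\}$, and let $y:=1-(1-\frac1b)\pi(A)\geq\frac1b$ be the conditional probability that $t$ does not copy. The conditional distribution $q$ of $\xi'(t)$ is the mixture of $\pi_A$ and the uniform distribution on $N_t(u')$ with weights $1-y$ and $y$. Its entries on $N_t(u')$ lie in $[\frac1{bn},\frac bn]$, so the kernels of $\xi'$ are $b$-normal. By convexity and Lemma~\ref{lem:cond},
\[
D(q)\leq\pi(A)D(\pi_A)+y\log2\leq D(\pi)+3\sqrt y .
\]
Taking expectations and summing over $t$, we obtain $\cost(\xi')\leq\cost(\xi)+3\sum_t\sqrt{y_t}\leq\cost(\xi)+3\kappa n$.

Let $L(v):=\sum_t\pr[\xi'(t)=v]$. Then $L(v)\leq1+\frac2n\sum_ty_t\leq1+2\kappa^2$. Therefore
\[
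\omega_v:=\frac{1-(1-\kappa)L(v)}{\kappa n}
\]
defines a probability vector with $\frac{1-2\kappa}n\leq\omega_v\leq\frac1{\kappa n}$. Apply Lemma~\ref{lem:scale} to $\omega$ with $\eps/2$ in place of $\eps$, and let $x$ be the resulting vector on $E(G)$. Let $\xi''$ be the random tree with root distribution $\omega$ and kernels $x_{uv}/\omega_u$ or $x_{vu}/\omega_u$, according to the sign. Each $\xi''(t)$ has distribution $\omega$, and the kernels are $\frac2{\eps\kappa}$-normal.

Finally, choose $\xi'$ with probability $1-\kappa$ and $\xi''$ with probability $\kappa$. This mixture is balanced by the choice of $\omega$, and its kernels are $b$-normal. Its cost is at most $\cost(\xi)+3\kappa n+\kappa n\log\frac2{\eps\kappa}\leq\cost(\xi)+\zeta n$. Its Markov version is as desired.
\end{proof}

\section{From random trees to embeddings}\label{sec:rounding}

In this section we prove the result from which both of our lower bounds follow. It applies to random trees whose kernels may depend on the image of the current anchor.

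\begin{defin}\label{def:scheme}
A \emph{$b$-normal scheme} for $(T,G)$ consists of a branch decomposition of $T$ and a $b$-normal kernel $\pi_t^z$ for $t$, for each $t\neq t_0$ and $z\in V$. Let $s_0,s_1,\dots,s_{d}=t$ be the path to $t$ from the anchor of its branch. Put $\Pi_t^z:=\pi_{s_1}^z\cdots\pi_{s_{d-1}}^z$, which is the identity if $d=1$, and
\[
\mu_t^z(v):=(\Pi_t^z\pi_t^z)(z,v),\qquad D_t^z(u):=D(\pi_t^z(u,\cdot)).
\]
The \emph{cost} of the scheme is $\sum_{t\neq t_0}\max_z(\Pi_t^zD_t^z)(z)$. The scheme is \emph{$\theta$-fine} if it has at most $\theta n$ branches, each with at most $\theta n$ vertices, and
\begin{equation}\label{eq:load}
\sum_{t\neq t_0}\max_z\mu_t^z(v)\leq1+\theta\qquad\text{for all }v\in V.
\end{equation}
\end{defin}

Thus $\mu_t^z$ is the distribution of the image of $t$ if its anchor is mapped to $z$ and we then follow the kernels with superscript $z$. By Lemma~\ref{lem:mix}, the cost is at most $n\log b$.

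\begin{theorem}\label{thm:round}
Suppose $\frac1n\ll c\ll\frac1b,\eps$ and $n^{-1/10}\leq\theta\leq c$. Let $G$ be an $(n,\eps)$-digraph and let $T$ be a rooted oriented $n$-vertex tree with $\Delta(T)\leq cn/\log n$. If there is a $\theta$-fine $b$-normal scheme for $(T,G)$ with cost $\Gamma$, then
\[
\emb(T,G)\geq n!\exp(-\Gamma-\theta^{1/20}n).
\]
\end{theorem}

For the rest of this section we work under these assumptions. Set
\[
\kappa:=\theta^{1/16},\qquad\eta:=\kappa^2,\qquad\delta:=\kappa^3 .
\]
We use without further comment that $\kappa$ is small in terms of $b$ and $\eps$, and that $\kappa\geq n^{-1/160}$.

Order the branches by nondecreasing depth of their tops, and order each branch by nondecreasing depth. This gives an ordering $t_0,t_1,\dots,t_{n-1}$ in which the branches are intervals and parents precede their children. We put aside the last few branches, with $k$ vertices in total, where $\kappa n\leq k\leq2\kappa n$. The remaining vertices $t_0,\dots,t_m$ form a tree $T'$, where $m=n-1-k$.

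At least $(\kappa-\theta)n$ of the vertices put aside are not tops. Each of them satisfies $\mu_t^z(v)\geq2\eps/(b^2n)$ by Lemma~\ref{lem:mix}. So~\eqref{eq:load} implies
\begin{equation}\label{eq:slack}
\sum_{i=1}^m\max_z\mu_{t_i}^z(v)\leq1-4\eta\qquad\text{for all }v\in V.
\end{equation}

\subsection{The process}
Call a function on $V$ \emph{basic for $(t,z)$} if it is $D_t^z$ or $\pi_t^z(\cdot,v)$ for some $v\in V$. Let $\cG$ consist of the following \emph{test functions}:
\begin{itemize}
\item the constant function $1$ and the indicator functions of all neighbourhoods;
\item the functions $v\mapsto\log(n\pi_t^z(u,v))$, set to $0$ outside $N_t(u)$, for all $t,z,u$;
\item the functions $\pi_{s_{j+1}}^z\cdots\pi_{s_{d-1}}^zg$ for all $t,z$, all $g$ that are basic for $(t,z)$ and all $1\leq j\leq d-1$, where $s_0,\dots,s_d$ are as in Definition~\ref{def:scheme}.
\end{itemize}
For $g\in\cG$, let $\bar g:=(g-\min g)/\osc(g)$, and let $\bar g:=1$ if $g$ is constant. Let $\cF$ be the set of all functions $v\mapsto\frac nb\pi_t^z(u,v)\bar g(v)$ with $t\neq t_0$, $z,u\in V$ and $g\in\cG$. These take values in $[0,1]$, and $|\cF|\leq n^8$.

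We now define a random homomorphism $\phi\colon T'\to G$. Fix $\phi(t_0)$ arbitrarily. At the start of step $i$, each $v\in V$ has a \emph{reserve} $r_i(v)$ and a \emph{weight} $w_i(v)$. Initially $r_1\equiv1$, and $w_1\equiv1$ except that $w_1(\phi(t_0))=0$. We call $v$ \emph{frozen} at step $i$ if $r_i(v)<\eta$. Step $i$ is \emph{regular} if all earlier steps were regular and
\begin{enumerate}[label=(R\arabic*)]
\item at most $\kappa^8n$ vertices are frozen at step $i$, and
\item $|\sum_vf(v)(w_i(v)-1)|\leq n^{2/3}$ for all $f\in\cF$.
\end{enumerate}
In step $i\in\{1,\dots,m\}$, let $z$ be the image of the anchor of the branch of $t_i$, and put $\pi_i:=\pi_{t_i}^z(\phi(\hat t_i),\cdot)$. We draw $\phi(t_i)$ from a distribution $p_i$, which is defined as follows.

If the step is not regular, then $p_i:=\pi_i$ and all reserves and weights stay the same. If it is regular, let $Z_i$ be the sum of $\pi_i(v)w_i(v)$ over all $v$ that are not frozen. For these $v$ we set
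\[
p_i(v):=\frac{\pi_i(v)w_i(v)}{Z_i},\qquad r_{i+1}(v):=r_i(v)-\frac{\pi_i(v)}{Z_i}.
\]
For frozen $v$ we set $p_i(v):=0$ and $r_{i+1}(v):=r_i(v)$. After drawing $\phi(t_i)$, we set $w_{i+1}(v):=0$ for $v\in\{\phi(t_0),\dots,\phi(t_i)\}$ and $w_{i+1}(v):=1/r_{i+1}(v)$ for all other $v$.

Note that $\phi$ is injective if all steps are regular. Also, $r_{i+1}$ is determined before $\phi(t_i)$ is drawn, and in a regular step
\begin{equation}\label{eq:pw}
p_i(v)=w_i(v)\big(r_i(v)-r_{i+1}(v)\big)\qquad\text{for all }v\in V.
\end{equation}

\begin{lemma}\label{lem:step}
The process is well defined, we always have $r_i(v)\geq\eta/2$, and $|Z_i-1|\leq\delta/4$ in each regular step. In every step,
\begin{equation}\label{eq:test}
|p_i(g)-\pi_i(g)|\leq\delta\osc(g)\qquad\text{for all }g\in\cG.
\end{equation}
Moreover, $(w_i(v))_i$ is a martingale for each $v$, and $\sum_v|w_{i+1}(v)-w_i(v)|\leq4/\eta$.
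\end{lemma}
\begin{proof}
We use induction on $i$. There is nothing to show if step $i$ is not regular, so suppose it is. As $w_i\leq2/\eta$, conditions (R1) and (R2) imply for each $g\in\cG$ that
\[
\Big|\sum_{v\text{ not frozen}}\pi_i(v)w_i(v)\bar g(v)-\pi_i(\bar g)\Big|\leq\frac bn\Big(n^{2/3}+\frac{2\kappa^8n}\eta\Big)\leq\frac\delta4 .
\]
For $g=1$ this gives the bound on $Z_i$, and then~\eqref{eq:test} follows on dividing by $Z_i$. A reserve changes only if it is at least $\eta$, and then by at most $2b/n\leq\eta/2$.

If $w_i(v)=0$, then $w_{i+1}(v)=0$. Otherwise $1-p_i(v)=r_{i+1}(v)/r_i(v)$ by~\eqref{eq:pw}, so the conditional expectation of $w_{i+1}(v)$ is $(1-p_i(v))/r_{i+1}(v)=w_i(v)$. The weight of the chosen vertex drops by at most $2/\eta$. The weight of any other vertex $v$ grows by $p_i(v)/r_{i+1}(v)\leq2p_i(v)/\eta$.
\end{proof}

\subsection{The process is well-behaved}
For a branch $B$ of $T'$, let $\cH_B$ be the history of the process before the top of $B$ is embedded. It determines the image of the anchor of $B$. The next lemma shows that the errors in~\eqref{eq:test} do not accumulate along $B$.

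\begin{lemma}\label{lem:track}
Let $B$ be a branch of $T'$, let $z$ be the image of its anchor, let $t\in B$ and let $g$ be basic for $(t,z)$. Then
\[
\big|\ex[g(\phi(\hat t))\mid\cH_B]-(\Pi_t^zg)(z)\big|\leq\frac{b\delta}{2\eps}\osc(g).
\]
\end{lemma}
\begin{proof}
Let $s_0,\dots,s_d$ be the path from the anchor to $t$, and let $g_j:=\pi_{s_{j+1}}^z\cdots\pi_{s_{d-1}}^zg$ for $0\leq j\leq d-1$. Then $g_{d-1}=g$ and $g_0(\phi(s_0))=(\Pi_t^zg)(z)$. For $j\geq1$, we apply~\eqref{eq:test} to $g_j$ in the step that embeds $s_j$. This gives
\[
\big|\ex[g_j(\phi(s_j))-g_{j-1}(\phi(s_{j-1}))\mid\cH_B]\big|\leq\delta\osc(g_j)\leq\delta\Big(1-\frac{2\eps}b\Big)^{d-1-j}\osc(g),
\]
where we used Lemma~\ref{lem:mix}. Summing over $j$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:regular}
With probability at least $1-2\delta/3$, all steps are regular.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:step}, for each $f\in\cF$ the sums $\sum_vf(v)(w_i(v)-1)$ form a martingale. It starts in $[-1,0]$ and has differences at most $4/\eta$. By Lemma~\ref{lem:azuma} and a union bound, (R2) fails at some step with probability at most $2n^9\exp(-\eta^2(n^{2/3}-1)^2/(32n))\leq\delta/3$.

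To deal with (R1), fix $v\in V$. For each branch $B$ of $T'$, let $L_B:=\sum_{t_i\in B}\pi_i(v)$, so that $0\leq L_B\leq b|B|/n$. Lemma~\ref{lem:track}, applied to the functions $\pi_t^z(\cdot,v)$, and~\eqref{eq:slack} show that
\[
\sum_B\ex[L_B\mid\cH_B]\leq1-4\eta+\frac{b^2\delta}{2\eps}\leq1-3\eta .
\]
The branches are embedded one after another. Hence $M:=\sum_B(L_B-\ex[L_B\mid\cH_B])$ is a sum of martingale differences, and $\ex M^2\leq\sum_B(b|B|/n)^2\leq b^2\theta$.

If $v$ is ever frozen, then the sum of $\pi_i(v)/Z_i$ over the regular steps exceeds $1-\eta$. In this case $\sum_BL_B\geq(1-\delta)(1-\eta)\geq1-2\eta$, and so $M\geq\eta$. This has probability at most $b^2\theta/\eta^2=b^2\kappa^{12}$. By Markov's inequality, (R1) fails at some step with probability at most $b^2\kappa^4\leq\delta/3$.
\end{proof}

Next we prepare the final stage. At least $n/2$ vertices of $T$ have degree at most $2$. From these we discard the root, its children, the vertices outside $T'$ and their parents. Among the remaining ones we keep those whose depth has the more frequent parity. We obtain an independent set $X\subseteq V(T')$ with $|X|\geq n/5$. Each $x\in X$ has a parent other than $t_0$ and at most one child, and all its neighbours lie in $T'$.

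Let $N$ be a neighbourhood in $G$, let $v\in V$, and let $\psi$ be a homomorphism into $G$ from a subtree of $T$ that contains $T'$. We call $x\in X$ an \emph{$(N,v)$-switch} of $\psi$ if $\psi(x)\in N$ and $\psi$ remains a homomorphism when the image of $x$ is changed to $v$. Put $a:=\eps/b$ and $\beta:=a^3/10$.

\begin{lemma}\label{lem:switch}
With probability at least $1-\delta/3$, the map $\phi$ has at least $\beta n$ $(N,v)$-switches for all $N$ and $v$.
\end{lemma}
\begin{proof}
By~\eqref{eq:test}, each step hits any given neighbourhood with conditional probability at least $2\eps/b-\delta\geq a$. Fix $N$ and $v$. A vertex $x\in X$ is a switch if and only if three conditions hold:
\begin{itemize}
\item $\phi(\hat x)$ lies in the appropriate neighbourhood of $v$;
\item $\phi(x)\in N$;
\item the image of the child of $x$, if there is one, lies in the appropriate neighbourhood of $v$.
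\end{itemize}
Let $I_1(x),I_2(x),I_3(x)$ be their indicators. Put $S_0:=|X|$ and $S_j:=\sum_{x\in X}I_1(x)\cdots I_j(x)$.

For $j\in\{1,2,3\}$, the difference $S_j-aS_{j-1}$ is the sum of the terms $I_1(x)\cdots I_{j-1}(x)(I_j(x)-a)$. If $j=3$ and $x$ has no child, the term is nonnegative and we drop it. We assign every other term to the step in which $I_j(x)$ is decided. The terms assigned to step $i$ have nonnegative conditional expectation, and their sum has absolute value at most $\deg(t_i)$. As $\sum_i\deg(t_i)^2\leq2\Delta(T)n$, Lemma~\ref{lem:azuma} yields
\[
\pr\Big[S_j\leq aS_{j-1}-\frac{a^3n}{30}\Big]\leq\exp\Big(-\frac{a^6n}{3600\Delta(T)}\Big)\leq n^{-3}.
\]
If none of these three events occurs, then $S_3\geq a^3|X|-a^3n/10\geq\beta n$. A union bound over the at most $2n^2$ pairs $(N,v)$ completes the proof.
\end{proof}

\subsection{The entropy of the process}
We regard $\phi$ as a random element of $V^m$, so that $D(\phi)=m\log n-H(\phi)$.

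\begin{lemma}\label{lem:entropy}
We have $D(\phi)\leq\Gamma+n+\eta n$.
\end{lemma}
\begin{proof}
By the chain rule, $D(\phi)=\sum_i\ex D(p_i)$. Define
\[
E_i(v):=w_i(v)\big(r_i(v)-r_{i+1}(v)\big)\log\frac1{r_i(v)} .
\]
In a regular step, $p_i(v)=\pi_i(v)/(r_i(v)Z_i)$ on the support of $p_i$. So~\eqref{eq:pw} and~\eqref{eq:test} give
\begin{align*}
D(p_i)&=\sum_vp_i(v)\log(n\pi_i(v))+\sum_vE_i(v)+\log\frac1{Z_i}\\
&\leq D(\pi_i)+2\delta\log b+\sum_vE_i(v)+\delta .
\end{align*}
The final bound holds trivially in all other steps. Lemma~\ref{lem:track}, applied to the functions $D_t^z$, shows that $\sum_i\ex D(\pi_i)\leq\Gamma+\frac{b\log b}{2\eps}\delta n$.

It therefore suffices to prove that $\sum_i\ex E_i(v)\leq1$ for each $v$. Let $\Psi(r):=\int_0^r\log(1/x)\,dx$ and $Y_i:=w_i(v)\Psi(r_i(v))\geq0$. Since $w_i(v)$ is a martingale and $r_{i+1}(v)$ is known before $\phi(t_i)$ is drawn, we have
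\[
\ex[Y_i-Y_{i+1}]=\ex\Big[w_i(v)\int_{r_{i+1}(v)}^{r_i(v)}\log\frac1x\,dx\Big]\geq\ex E_i(v).
\]
Hence $\sum_i\ex E_i(v)\leq Y_1\leq\Psi(1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
For $0\leq j\leq k$, let $\Omega_j$ be the set of embeddings of $T[\{t_0,\dots,t_{m+j}\}]$ into $G$ that map $t_0$ to $\phi(t_0)$ and have at least $\beta n-j$ $(N,v)$-switches for all $N$ and $v$. By Lemmas~\ref{lem:regular} and~\ref{lem:switch}, $\pr[\phi\in\Omega_0]\geq1-\delta$. Lemmas~\ref{lem:cond} and~\ref{lem:entropy}, together with $\Gamma\leq n\log b$, now give
\[
\log|\Omega_0|\geq m\log n-\frac{D(\phi)+1}{1-\delta}\geq m\log n-\Gamma-n-2\eta n .
\]

Let $j<k$, $\psi\in\Omega_j$ and $t:=t_{m+j+1}$. Choose one of the $k-j$ vertices $v$ outside the image of $\psi$. Then choose an $(N_t(\psi(\hat t)),v)$-switch $x$. There are at least $\beta n-k\geq\beta n/2$ choices for $x$. Define $\psi'$ by $\psi'(t):=\psi(x)$, $\psi'(x):=v$ and $\psi':=\psi$ elsewhere. As $\hat t\notin X$, this is an embedding.

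The images of the other vertices of $X$ and of their neighbours have not changed, so $\psi'\in\Omega_{j+1}$. Since $\psi'$ and $x$ determine $\psi$ and $v$, each $\psi'$ arises at most $n$ times. Thus $|\Omega_{j+1}|\geq\frac\beta2(k-j)|\Omega_j|$. Using $k!\geq(\kappa n/e)^k$, we conclude that
\[
\log\emb(T,G)\geq(n-1)\log n-n-\Gamma-2\eta n-2\kappa n\log\frac{2e}{\beta\kappa}\geq\log n!-\Gamma-\kappa^{4/5}n .
\]
As $\kappa^{4/5}=\theta^{1/20}$, this proves the theorem.
\end{proof}

\section{Counting trees}\label{sec:counting}

\subsection{Trees of large maximum degree}
We now combine Theorem~\ref{thm:round} with Lemma~\ref{lem:two}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b:=\eps^{-2}$ and suppose $\frac1n\ll c\ll\eps$. Put $\rho:=\Delta_2(T)/n\in[\frac1n,1]$ and $\theta:=\min\{c,\rho^{1/10}\}$. Root $T$ arbitrarily and take a branch decomposition as in Lemma~\ref{lem:cut}(ii).

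We have $3b\Delta(T)\leq\theta^2n$. Indeed, if $\theta=c$, this follows from $\Delta(T)\leq cn/\log n$, and otherwise it follows from $\Delta(T)\leq\theta^{10}n$. So the number of branches is at most $3\Delta(T)/\theta\leq\theta n/b$.

For each neighbourhood $U$, let $\nu_U,Q_U^+,Q_U^-$ be given by Lemma~\ref{lem:two}. For a vertex $t$ with sign $*$ and for $z\in V$, define $\pi_t^z$ as follows.
\begin{itemize}
\item If $d(t)=1$, let $\pi_t^z(u,\cdot):=\nu_{N_t(u)}$ for all $u\in V$.
\item If $d(t)=2$, let $\pi_t^z:=Q_U^*$, where $U:=N_{\hat t}(z)$.
\item If $d(t)\geq3$, let $\pi_t^z:=P^*$.
\end{itemize}
This is a $b$-normal scheme. By Lemma~\ref{lem:two} and because $P^\pm$ are doubly stochastic, $\mu_t^z$ is uniform whenever $d(t)\geq2$. Each of the at most $\theta n/b$ tops contributes at most $b/n$ to the sum in~\eqref{eq:load}. Hence the scheme is $\theta$-fine.

By~\eqref{eq:P}, each vertex with $d(t)\geq3$ contributes exactly $\log n-h(G)/n\geq0$ to the cost. At most $3\rho n/\theta$ vertices have $d(t)\leq2$, and each of them contributes at most $\log b$. Theorem~\ref{thm:round} and $n!\geq(n/e)^n$ now give
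\[
\log\emb(T,G)\geq h(G)-n-\frac{3\rho\log b}\theta n-\theta^{1/20}n .
\]
Since $c\rho^{1/10}\leq\theta\leq\rho^{1/10}$, the theorem holds with $C:=1+3c^{-1}\log b$.
\end{proof}

\subsection{Trees of bounded degree}
We prove the two bounds in Theorem~\ref{thm:exact} separately.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:exact}]
Suppose $\Delta(T)\leq\Delta$ and $\frac1n\ll\frac1j\ll\theta\ll\frac1b\ll\zeta,\eps,\frac1\Delta$. Root $T$ arbitrarily, and let $\xi$ be the random tree from Lemma~\ref{lem:smooth}, with kernels $\pi_t$. Take a branch decomposition as in Lemma~\ref{lem:cut}(ii), and set $\pi_t^z:=\pi_t$ for all $z$. There are at most $3\Delta/\theta\leq\theta n$ branches.

Let $\lambda:=1-2\eps/b$. At most $3\Delta^{j+1}/\theta$ vertices have $d(t)\leq j$, so
\[
\sum_{t\neq t_0}\lambda^{d(t)-1}\leq\frac{3\Delta^{j+1}}\theta+\lambda^jn\leq\frac{\theta n}b .
\]
Regard $\mu_t^z(v)$ and $(\Pi_t^zD_t^z)(z)$ as functions of $z$. By Lemma~\ref{lem:mix}, their oscillations are at most $\lambda^{d(t)-1}b/n$ and $\lambda^{d(t)-1}\log b$, respectively. If $z$ is distributed as the image under $\xi$ of the anchor, then their means are $\pr[\xi(t)=v]$ and $D(\xi(t)\mid\xi(\hat t))$.

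As $\xi$ is balanced, it follows that the scheme is $\theta$-fine and has cost at most $\cost(\xi)+\theta n$. Theorem~\ref{thm:round}, with $c=\theta$, gives $\log\emb(T,G)\geq h(T,G)-n-2\zeta n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exact}]
Suppose $\frac1n\ll\frac1K\ll\zeta$. By~\eqref{eq:hh}, we may assume that $\log\emb(T,G)\geq n\log n-2n$. Let $\phi$ be a uniformly random embedding of $T$ into $G$, and write $\phi_A$ for its restriction to a set $A$. Let $S$ be given by Lemma~\ref{lem:cut}(i). In this proof, $B$ ranges over the vertex sets of the components of $T-S$.

Let $q_B$ be the conditional distribution of $\phi_B$ on $V^B$ given $\phi_S$. If we keep $\phi_S$ and resample the $\phi_B$ independently from the $q_B$, we obtain a balanced random homomorphism. Hence
\begin{equation}\label{eq:resample}
H(\phi_S)+\sum_BH(\phi_B\mid\phi_S)\leq h(T,G).
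\end{equation}
By subadditivity, we also have $\sum_B\ex D(q_B)\leq n\log n-H(\phi)\leq2n$.

Let the $\tau_B$ be uniform in $[0,1]$, independent of each other and of $\phi$. We expose $\phi_S$ first and then the $\phi_B$ in decreasing order of $\tau_B$. Call a tuple in $V^B$ \emph{available} if it avoids the images of the components exposed before $B$. Let $Z_B$ be the $q_B$-measure of the set of available tuples. The tuple $\phi_B$ is available. So the chain rule and Gibbs' inequality, applied with $q_B$ conditioned on being available, yield
\begin{equation}\label{eq:expose}
H(\phi)\leq H(\phi_S)+\sum_B\big(H(\phi_B\mid\phi_S)+\ex\log Z_B\big).
\end{equation}

Fix $\phi$ and $B$. Call a tuple in $V^B$ \emph{generic} if its entries lie in the images of $|B|$ distinct components other than $B$. Given $\tau_B$, a generic tuple is available with probability $\tau_B^{|B|}$. Tuples in the support of $q_B$ avoid $\phi(S)$, so at most $K^3n^{|B|-1}$ of them are not generic. By Lemma~\ref{lem:cond}, these have $q_B$-measure at most
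\[
\lambda_B:=\frac{D(q_B)+1}{\log(n/K^3)} .
\]
Jensen's inequality and the bound $\log(1+x)\leq2Kx^{1/(2K)}$ now give
\[
\ex[\log Z_B\mid\phi]\leq\int_0^1\log(\tau^{|B|}+\lambda_B)\,d\tau\leq-|B|+4K\lambda_B^{1/(2K)} .
\]
There are at most $n$ components, and $\sum_B\ex\lambda_B\leq3n/\log(n/K^3)$. By concavity,
\[
\sum_B\ex\log Z_B\leq-n+|S|+4Kn\Big(\frac3{\log(n/K^3)}\Big)^{1/(2K)}\leq-n+\zeta n .
\]
Together with~\eqref{eq:resample} and~\eqref{eq:expose}, this shows that $\log\emb(T,G)=H(\phi)\leq h(T,G)-n+\zeta n$.
\end{proof}

It remains to compare $h(T,G)$ with $h(G)$. We write $\deg^+$ and $\deg^-$ for out- and in-degrees in $T$.

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
(i) By Lemma~\ref{lem:scale}, $P^+(u,v)=\alpha_u\beta_v/n$ for $uv\in E(G)$, where all $\alpha_u$ and $\beta_v$ lie in $[\eps,1/\eps]$. The standard random tree equals a given homomorphism $\psi$ with probability
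\[
n^{-n}\prod_t\alpha_{\psi(t)}^{\deg^+(t)}\beta_{\psi(t)}^{\deg^-(t)} .
\]
Let $\xi$ be a balanced random homomorphism. Gibbs' inequality and the balance of $\xi$ give, respectively,
\begin{align*}
H(\xi)&\leq n\log n-\sum_t\ex\big[\deg^+(t)\log\alpha_{\xi(t)}+\deg^-(t)\log\beta_{\xi(t)}\big],\\
h(G)&=n\log n-\sum_v\log(\alpha_v\beta_v)=n\log n-\sum_t\ex\big[\log\alpha_{\xi(t)}+\log\beta_{\xi(t)}\big].
\end{align*}
Since $\sum_t(\deg^+(t)-1)=-1$, the sum $\sum_t|\deg^+(t)-1|$ is less than twice the number of sinks. The same holds for in-degrees and sources. Thus $h(T,G)\leq h(G)+o(n)$, and Theorem~\ref{thm:exact} applies. An undirected tree with $o(n)$ leaves is covered by orienting it away from a root.

(ii) In the directed case, we may assume by symmetry that $T$ has at least $\alpha n$ sinks, and we let $L$ be the set of sinks. In the undirected case, we let $L$ be the set of leaves and orient $T$ arbitrarily. Put $\sigma:=|L|/n\geq\alpha$ and $m:=n/2$. Let $(a_1,a_2):=(0.9,0.8)$. Let $(a_1',a_2'):=(0.9,0.9)$ in the directed case and $(a_1',a_2'):=(a_1,a_2)$ in the undirected case.

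For $i,j\in\{1,2\}$, choose $C_{ij}\subseteq\mathbb Z_m\setminus\{0\}$ with $C_{ij}=-C_{ij}$ and $|C_{ij}|=a_ia_j'm$, which is an even integer. In the undirected case, take $C_{12}=C_{21}$. Let $G$ have vertex set $\{1,2\}\times\mathbb Z_m$ and an edge from $(i,x)$ to $(j,y)$ whenever $y-x\in C_{ij}$. Then $\delta^0(G)\geq0.68n$, and $G$ is a graph in the undirected case. Giving each such edge the weight $1/(a_ia_j'n)$ defines a perfect fractional matching. Comparing an arbitrary perfect fractional matching with this one by Gibbs' inequality shows that
\[
h(G)\leq n\log n+\frac n2\log(a_1a_2a_1'a_2').
\]

Let $y_t:=\sigma-1$ for $t\in L$ and $y_t:=\sigma$ otherwise, so that $\sum_ty_t=0$. Put $\tau:=\sigma/100$. Choose $i(t)\in\{1,2\}$ independently for all $t$, with $\pr[i(t)=1]=\frac12+\tau y_t$. Then let $\xi$ be uniform among the homomorphisms with $\xi(t)\in\{i(t)\}\times\mathbb Z_m$ for all $t$. By translation invariance, each second coordinate is uniform given the first coordinates. Hence $\xi$ is balanced. Moreover,
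\begin{align*}
H(\xi)&=\sum_tH_2(\tfrac12+\tau y_t)+n\log m+\sum_t\ex\big[\deg^+(t)\log a_{i(t)}+\deg^-(t)\log a'_{i(t)}\big]\\
&\geq n\log n-4\tau^2n+\frac n2\log(a_1a_2a_1'a_2')+\tau\log\frac98\cdot\sum_ty_te(t),
\end{align*}
where $e(t):=\deg^+(t)$ in the directed case and $e(t):=\deg(t)$ in the undirected case. The last sum equals $\sigma(n-1)$ and $\sigma(n-2)$, respectively. Therefore $h(T,G)\geq h(G)+\sigma^2n/1400$, and Theorem~\ref{thm:exact} completes the proof.
\end{proof}

\subsection{Sharpness of the degree condition}
We finish with the construction showing that $o(\sqrt n)$ cannot be improved.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $a:=\lfloor\gamma\sqrt n\rfloor-1$. The tree $T$ has a root with $a$ children, each of which has $a$ children of its own. In addition, a path containing all remaining vertices is attached to the root. Then $\Delta(T)=a+1\leq\gamma\sqrt n$.

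Let $K$ be the complete tripartite graph with parts of size $n/3$. Then $\emb(T,K)$ equals $((n/3)!)^3$ times the number of proper $3$-colourings of $T$ in which each colour is used $n/3$ times.

Choose one of the $3\cdot2^{n-1}$ proper colourings uniformly at random, and condition on the colour of the root, say $1$. The $a$ children avoid colour $1$. Whatever their colours are, each of their $a^2$ children receives colour $1$ independently with probability $\frac12$. The $j$th vertex of the path receives colour $1$ with probability $\frac13+\frac23(-\frac12)^j$. Let $Y$ be the number of vertices of colour $1$ among these $a^2$ leaves and the vertices of the path. Then
\[
\ex Y\geq\frac{a^2}2+\frac{n-1-a-a^2}3-1\geq\frac n3+\frac{\gamma^2n}7 .
\]
Expose the colours in order of depth. Each exposure changes the conditional expectation of $Y$ by at most $\sum_{j\geq0}2^{-j}=2$. So Lemma~\ref{lem:azuma} gives $\pr[Y\leq n/3]\leq e^{-\gamma^4n/392}$. Since $((n/3)!)^3\leq n^23^{-n}n!$, we obtain
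\[
\emb(T,K)\leq2n^2e^{-\gamma^4n/392}\Big(\frac23\Big)^nn! .
\]

Let $G$ arise from $K$ by keeping each edge independently with probability $q:=\frac32p+n^{-1/3}<1$. By Chernoff's bound, $\delta(G)\geq pn$ with probability $1-o(1)$. By Markov's inequality, $\emb(T,G)\leq2q^{n-1}\emb(T,K)$ with probability at least $\frac12$. As $q^{n-1}=(\frac32p)^ne^{O(n^{2/3})}$, any graph with both properties is as desired.
\end{proof}

\section{Conclusion}

For an $(n,\eps)$-digraph $G$, the bound $\emb(T,G)\geq e^{h(G)-n-o(n)}$ holds for all oriented spanning trees of maximum degree $o(\sqrt n)$, and this range cannot be enlarged. For trees of bounded degree, the correct exponent is $h(T,G)-n+o(n)$, and it can exceed $h(G)-n$ by a linear amount.

The upper bound in Theorem~\ref{thm:exact} needs no degree condition, but our proof of the matching lower bound does. Some condition is necessary, by Theorem~\ref{thm:sharp} and~\eqref{eq:hh}. We do not know the largest growth rate of $\Delta(T)$ for which the formula remains true.

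We have not tried to optimise the exponent $\frac1{200}$ in Theorem~\ref{thm:main}. It would be interesting to decide whether $\emb(T,G)\geq n^{-O(1)}e^{h(G)-n}$ for all trees of bounded degree.

\end{document}
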